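\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Weak Fano threefolds of Picard number two]{On a uniform construction of certain weak Fano threefolds of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof, without vector bundle constructions, of the results of Arap, Cutrone and Marshburn on the existence of weak Fano threefolds of Picard number two with small anti-canonical map. Their answer is confirmed in 59 of the 61 numerical cases that they decided and is corrected in the other two.
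\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is Fano if its anti-canonical class is ample, and weak Fano if this class is nef and big without being ample. Fano threefolds are classified, see \cite{IP99}. Weak Fano threefolds of Picard number two occur in the middle of Sarkisov links between them, which is a principal reason for wanting a classification of these as well.

Finite lists of numerical possibilities were drawn up in \cite{JPR05}, \cite{JPR11} and \cite{CM13}. Blow-ups of $\bP^3$ were treated in \cite{BL12}, and 61 further cases were decided by Arap, Cutrone and Marshburn in \cite{ACM17}. Later constructions appear in \cite{CLM19}, \cite{CM24}, \cite{Sch25} and \cite{CM26}. Our purpose is to give a simpler proof for the 61 cases of \cite{ACM17}.

We keep the setting of that article. Thus $X$ is a weak Fano threefold of Picard number two, $|{-}K_X|$ is free, and the associated contraction $\psi$ is small. Its flop $\chi$ exists and $X^+$ is smooth by \cite{Ko89}. The two Mori contractions complete the diagram
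$$\xymatrix{
X \ar@{-->}[rr]^-\chi \ar[d]_-{\phi} \ar[rd]^-\psi & & X^+ \ar[ld]_-{\psi^+} \ar[d]^-{\phi^+} \\
Y & X' & Y^+.
}$$
The link has type E1-E1 if $\phi$ and $\phi^+$ blow up smooth irreducible curves $C$ and $C^+$ on smooth Fano threefolds of Picard number one. We write $(d,g)$ and $(d^+,g^+)$ for their degrees and genera.

\begin{dfn}
A \emph{case} is a numbered row of \cite[Table E1-E1]{CM13}. It is \emph{realizable} if some link of type E1-E1 as above has the invariants in that row.
\end{dfn}

Among Fano threefolds of Picard number one, $Q$ denotes a quadric, $V_n$ a del Pezzo threefold of degree $n$, and $X_h$ a threefold of index one and degree $h$. We prove the following.

\begin{thm}[=Theorem \ref{thmQ}]
Cases 44--46, 48, 70, 71, 86, 88, 97, 105, which start from $Q$, are realizable.
\end{thm}

\begin{thm}[=Theorem \ref{thmV4}]
Cases 30, 34, 37, 64, 84, which start from $V_4$, are realizable. Case 41 is not.
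\end{thm}

\begin{thm}[=Theorem \ref{thmV5}]
Cases 31, 35, 38, 40, 42, 65, 68, 81, 83, 94, 96, 101, which start from $V_5$, are realizable. Case 43 is not. In case 69 the weak Fano threefold with small anti-canonical map exists, but the listed link does not.
\end{thm}

\begin{thm}[=Theorem \ref{thmX}]
Cases 3--8, 11--15, 18--20, 23, 55--57, 79, 93, 100, 104, which start from a threefold of index one, are realizable. Cases 16, 17, 21, 22, 24--26, 58, 60 are not.
\end{thm}

These are the four theorems of \cite{ACM17} with two corrections. \emph{Cases 41 and 69 are stated to be realizable in \cite{ACM17}, and again in the tables of \cite{CM24}. We disprove these two assertions} and prove all the others. Remarks \ref{rem41} and \ref{rem69} explain the discrepancy.

As in \cite{ACM17}, we find $C$ on an anti-canonical K3 surface with a prescribed Picard lattice. The difficulty is to place this surface in a smooth $Y$. For $V_5$, the proof in \cite{ACM17} builds a vector bundle and studies the resulting map to a Grassmannian by Schubert calculus. In index one it uses Knutsen's classification \cite{Knu13} and Mukai's description \cite{Mu02} of all Brill--Noether general K3 surfaces (on the status of the latter, see the introduction of \cite{BKM25}).

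We replace all of this by Proposition \ref{carry}. It is easy to put a K3 surface in $\bP^3$, $Q$ or $V_3$, and six links lead from these to $V_5$, $X_{12}$, $X_{14}$, $X_{16}$, $X_{18}$ and $X_{22}$. We add the class of the desired curve to the lattice of one of these links. A Hodge index estimate shows that the new class does not disturb the link, which therefore carries the surface into a smooth $Y$. We also identify $\phi^+$ directly, so the tables of \cite{JPR05} and \cite{JPR11} are not needed.

Following an anti-canonical K3 surface through a Sarkisov link is a familiar device in work on Gizatullin's problem, see \cite{APZ24} and \cite{AGP26}. Its use with a lattice of rank three to solve the present existence problem appears to be new. Other borrowed arguments are credited where they occur.

We use the following notation. Write ${-}K_Y=rH$, where $H$ is the ample generator of $\Pic(Y)$, and put $h=rH^3$. The \emph{lattice of a case} is $\Lambda=\bZ H\oplus\bZ C$ with
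$$H^2=h,\qquad H\cdot C=d,\qquad C^2=2g-2.$$
It is the group $\Pic(X)$ with the form ${-}K_X\cdot D\cdot D'$, the exceptional divisor corresponding to $C$. Set
$$A=rH-C,\qquad v=A^2,\qquad t=A\cdot H=rh-d,$$
$$\Delta=d^2-h(2g-2)=t^2-hv.$$
Then $A$ corresponds to ${-}K_X$ and $v=({-}K_X)^3$. A \emph{root} is a class of square $-2$. The \emph{listed cases} are those in the Appendix: the 49 cases to be realized, case 69, and the classical cases 63 and 74, which we need as tools.

\section{Preliminaries}\label{Prelim}

We use three standard facts on K3 surfaces, see \cite[Cor.~2.9]{Mor84}, \cite{S-D74} and \cite[Ch.~2, 8]{Huy16}. In them $F$ denotes an elliptic curve.

\begin{itemize}
\item[(K1)] An even lattice of signature $(1,1)$ or $(1,2)$ is the Picard lattice of a projective K3 surface. The identification can be chosen to make a given class of positive square nef.
\item[(K2)] A class $B$ in the closed positive cone is nef if it is non-negative on all $(-2)$-curves. It is ample if it is positive on them and $B^2>0$. A primitive nef class of square zero is the class of a smooth elliptic curve. If $B$ is nef and $B^2>0$, then $|B|$ is free with smooth irreducible general member, unless $F\cdot B=1$ for some $F$.
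\item[(K3)] Let $H$ be primitive and ample, with $F\cdot H\ge3$ for all $F$. If $H^2=4$ or $6$, then $|H|$ embeds the surface as a quartic or as a complete intersection of type $(2,3)$. If $H^2=8$ and $F\cdot H\ge4$ for all $F$, it embeds it as a complete intersection of three quadrics.
\end{itemize}

If $D,D'\in\Lambda$ span a sublattice of finite index $i$, then
\begin{equation}\label{disc}
(D\cdot D')^2-D^2D'^2=i^2\Delta .
\end{equation}
The tables show that every listed case has $t>0$, $\Delta>2v$ and $\Delta\ge2h$. The equality $\Delta=2h$ holds only in case 18. The equality $\Delta=2h+1$ holds only in cases 11 and 48, where neither $A^2$ nor $C^2$ equals $h$.

The first lemma is a variant of \cite[Prop.~4.4]{Knu02}.

\begin{lem}\label{roots}
In a listed case, let $\delta\in\Lambda$ be a root with $\delta\cdot H>0$. Then $\delta\cdot A>0$. Moreover, $\delta\cdot C\ge0$ if $g\ge1$, and $\delta\cdot H\ge d$ if $g=0$.
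\end{lem}

\begin{proof}
Let $B=A$, or $B=C$ with $g\ge1$. Then $H,B$ is a basis of $\Lambda$ contained in the closed positive cone. Suppose that $b=-\delta\cdot B>0$. The reflection $B'=B-b\delta$ lies in the same cone, so $B'^2=B^2$ and $0<B'\cdot H<B\cdot H$. Hence $(B'\cdot H)^2-hB'^2<\Delta$, and \eqref{disc} forces $B'=xH$ with $x\in\bZ$.

Since $H$ and $B=xH+b\delta$ form a basis, $b=1$. Then $xH\cdot\delta=B'\cdot\delta=1$, so $x=H\cdot\delta=1$. This gives $B^2=h$ and $\Delta=2h+1$, which never hold together. Thus $\delta\cdot B\ge0$.

If $\delta\cdot A=0$, then \eqref{disc} gives $2v\ge\Delta$, which is false. If $g=0$, it gives $(\delta\cdot H)^2+2h\ge\Delta=d^2+2h$.
\end{proof}

\begin{dfn}
A \emph{model} of a case consists of a smooth Fano threefold $Y$ of the prescribed type, a smooth $S\in|{-}K_Y|$, and a primitive embedding $\Lambda\subset\Pic(S)$ taking $H$ to the hyperplane class. The model is \emph{good} if $C$ is the class of a smooth irreducible curve and $A$ is ample and free.
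\end{dfn}

\begin{pro}\label{deform}
A listed case that has a model has a good model.
\end{pro}

\begin{proof}
We first arrange that $\Pic(S)=\Lambda$, by an argument of Beauville \cite{Bea04}. Deformations of $(Y,S)$ are governed by $T=T_Y(-\log S)$, and there are exact sequences
$$0\to T\to T_Y\to\cO_S(S)\to0,\qquad 0\to\Omega^2_Y\to T\to T_S\to0 .$$
The groups $H^2(T_Y)$ and $H^1(\cO_S(S))$ vanish by Kodaira--Akizuki--Nakano. So $H^2(T)=0$ and the deformation space of the pair is smooth. As $h^2(\Omega_Y^2)=1$, its map to the $20$-dimensional deformation space of $S$ has rank at least $19$. It is therefore a submersion onto the smooth hypersurface along which $H$ stays algebraic. By the local Torelli theorem and the primitivity of $\Lambda$, some nearby pair has $\Pic(S)=\Lambda$.

For this pair, Lemma \ref{roots} shows that $A$ is ample and that $C$ is nef if $g\ge1$. An elliptic curve $F$ has $(F\cdot B)^2\ge\Delta>1$ whenever $B^2>0$, by \eqref{disc}. By (K2), $A$ is free, and $C$ is the class of a smooth irreducible curve if $g\ge1$. If $g=0$, then $C$ is effective by Riemann--Roch, and one of its components is a $(-2)$-curve $\delta$ because $C^2<0$. Since $\delta\cdot H\ge d$, we have $C=\delta$.
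\end{proof}

Smallness of $\psi$ is read off from the K3 surface, as in \cite{CLM19}, \cite{CM24} and \cite{CM26}.

\begin{pro}\label{small}
For a good model of a listed case, the blow-up $X$ of $Y$ along $C$ is weak Fano, $|{-}K_X|$ is free, and $\psi$ is small. The strict transform of $S$ is anti-canonical, is isomorphic to $S$, and misses the flopping curves.
\end{pro}

\begin{proof}
Identify $S$ with its strict transform, which lies in $|{-}K_X|$. Restriction maps $\Pic(X)$ isomorphically onto $\Lambda$ and takes ${-}K_X$ to $A$. Sections of $A$ lift to $X$ because $H^1(\cO_X)=0$. Hence ${-}K_X$ is free, and it is big since $v>0$.

A $K_X$-trivial curve cannot lie on $S$, where $A$ is ample, so it misses $S$. A divisor covered by such curves would restrict to zero in $\Pic(S)$, which is impossible.

Finally, $X$ is not Fano. By \cite[Table 12.3]{IP99}, the Fano threefolds of Picard number two and degree at most $12$ that are blow-ups of curves arise from $V_1$, from $V_2$, from $V_3$ with $(d,g)=(3,1)$, or from $\bP^3$ with $(d,g)=(9,10)$. None of these is listed.
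\end{proof}

The next proof is a lattice form of the numerical method of \cite{Tak89}. The argument for $v=2$ is well known; compare \cite{CM26}.

\begin{pro}\label{other}
In every listed case except 69, the threefold $X$ of Proposition \ref{small} realizes the case. Moreover, the hyperplane class of $Y^+$ is given in $\Lambda$ by
\begin{equation}\label{Hplus}
H^+=kA-H,\qquad k=(t+t^+)/v,\qquad t^+=A\cdot H^+ .
\end{equation}
\end{pro}

\begin{proof}
It suffices to prove \eqref{Hplus} and to determine $Y^+$, $d^+$ and $g^+$. These data fix the class of the second exceptional divisor and both cubic forms, hence all other entries of the table in \cite{CM13}.

If $v=2$, then $X'$ is a double cover of $\bP^3$. Its involution $\iota$ acts on $\Pic(X)$, and $H+\iota^*H$ is pulled back from $\bP^3$, so it is a multiple of $A$. Thus $\iota^*H$ is negative on the flopping curves and $\iota\circ\psi$ is the flop of $\psi$. The link is symmetric, as required.

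Let $v\ge4$, so that the case is in Table \ref{T2}. Since $S$ misses the flopping curves, $\Pic(X^+)$ with its anti-canonical form is again $\Lambda$. We go through Mori's list \cite[Thms.~3.3, 3.5]{Mo82} of possibilities for $\phi^+$.

\emph{A divisor $D$ is contracted to a point.} Then $D^2=-2$ and $A\cdot D\in\{1,2,4\}$ in $\Lambda$. By \eqref{disc}, $\Delta\le2v+16$, which holds only in case 69.

\emph{A del Pezzo fibration with general fibre $D$.} Then $D^2=0$ and $K_D^2=A\cdot D=i\sqrt\Delta$, where $i$ is the index of $\bZ A+\bZ D$. Degree $7$ does not occur in Mori's list. In degrees $8$ and $9$ we have a quadric bundle or a $\bP^2$-bundle, and the relative hyperplane class shows that $i>1$. So $\Delta$ is a square not exceeding $36$. This leaves case 63 with $K_D^2=5$. But a quintic del Pezzo fibration over $\bP^1$ is rational \cite{SwD72}, and a smooth cubic threefold is not \cite{CG72}.

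\emph{A conic bundle over $\bP^2$, or a contraction of type E1.} Let $H^+$ be the pull-back of the ample generator of $\Pic(Y^+)$, and let $h^+$ be its square in $\Lambda$. The class $H^+$ generates the subgroup of classes trivial on a contracted curve $\gamma$. Hence the index of $\bZ A+\bZ H^+$ divides ${-}K_{X^+}\cdot\gamma$. This index is therefore $1$, except that it may be $2$ for a conic bundle without singular fibres. In that event $h^+=2$ and $t^+=12$, so $4\Delta=144-2v$, which holds only in case 84. There $b_3(X)\ge2g>0$, whereas a smooth conic bundle over $\bP^2$ has $b_3=0$. This is impossible, as flops preserve Betti numbers \cite[\S4]{Ko89}.

So $A,H^+$ is a basis of $\Lambda$. The classes $H$ and $H^+$ lie on opposite sides of $A$, which proves \eqref{Hplus}. For a conic bundle, $h^+=2$. For type E1, the classification \cite[Table 12.2]{IP99} gives $r^+=1$ and $h^+\le22$, or $r^+=2$ and $h^+\le10$, or $(r^+,h^+)=(3,6),(4,4)$. Since $(t^+)^2=\Delta+vh^+$, we obtain
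\begin{equation}\label{tplus}
t^+\equiv-t \pmod v,\qquad \sqrt\Delta<t^+\le\sqrt{\Delta+22v}.
\end{equation}
In each row \eqref{tplus} has exactly one solution, recorded in Table \ref{T2}. It always has $h^+\ge6$, so $\phi^+$ is of type E1.

It remains to find $r^+$, since $d^+=r^+h^+-t^+$ and $\Delta=(d^+)^2-h^+(2g^+-2)$. If $h^+>10$, then $r^+=1$. In the other rows $t^+\ge h^+$, so $r^+\ge2$. This gives $r^+=2$ unless $h^+=6$, that is, outside cases 71 and 88. In those two cases $r^+=2$ would give $d^+\le3$ and $\Delta\le21$, so $r^+=3$. The resulting invariants are those of \cite{CM13}.
\end{proof}

Thus, to realize a listed case other than 69, it is enough to find a model. We shall also need to pass from the blow-up back to the Fano threefold.

\begin{lem}\label{down}
Let $\phi\colon X\to Y$ be the blow-up of a smooth curve $C$ on a smooth threefold. If a smooth $S\in|{-}K_X|$ contains no curve contracted by $\phi$, then $\phi$ embeds $S$ as an anti-canonical surface containing $C$. If $|{-}K_X|$ is free, this applies to its general member.
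\end{lem}

\begin{proof}
A contracted curve $f$ has $S\cdot f=1$, so $S$ meets it in one reduced point. This gives the first claim. If $|{-}K_X|$ is free, then containing $f$ imposes two conditions, while $f$ moves in a one-dimensional family.
\end{proof}

\section{Blow-ups of quadrics}

The smoothness arguments in the next lemma are those of \cite[\S\S3--4]{ACM17}.

\begin{lem}\label{ci}
Let $S$ be a K3 surface with a primitive ample class $H$ of square $h\in\{4,6,8\}$. Assume that $(F\cdot H)^2>3h/2$ for every class $F\neq0$ with $F^2=0$. Then $S$ is an anti-canonical divisor, with hyperplane class $H$, in $\bP^3$ if $h=4$, in both a smooth $Q$ and a smooth $V_3$ if $h=6$, and in a smooth $V_4$ if $h=8$.
\end{lem}

\begin{proof}
By (K3), $S$ is a complete intersection of type $(4)$, $(2,3)$ or $(2,2,2)$. If the quadric in type $(2,3)$ were singular, it would contain a plane. This plane would cut a plane cubic $F$ on $S$, with $F^2=0$ and $F\cdot H=3$, contrary to the hypothesis.

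For $V_3$ take a general cubic containing $S$, and for $V_4$ intersect two general quadrics containing $S$. These threefolds are smooth off $S$ by Bertini's theorem. They are smooth along $S$ because $S$ is a smooth Cartier divisor on them.
\end{proof}

\begin{thm}\label{thmQ}
Cases 44--46, 48, 70, 71, 86, 88, 97, 105 are realizable.
\end{thm}

\begin{proof}
By (K1) there is a K3 surface with Picard lattice $\Lambda$ on which $H$ is nef. Since $\Delta>2h$, formula \eqref{disc} shows that no root is orthogonal to $H$, and that $(F\cdot H)^2>2h$ for every isotropic $F\ne0$. Lemma \ref{ci} gives a model, and Propositions \ref{deform}--\ref{other} apply.
\end{proof}

\section{Blow-ups of $V_4$}

\begin{thm}\label{thmV4}
Cases 30, 34, 37, 64, 84 are realizable, and case 41 is not.
\end{thm}

\begin{proof}
Existence is proved exactly as in Theorem \ref{thmQ}.

We exclude cases 41 and 43 together, by the argument given for case 43 in \cite{ACM17}. Here $Y=V_n\subset\bP^{n+1}$ and $(n,d,g)=(4,11,8)$ or $(5,14,10)$, so $v=2$ and $t=n+1$. Given a realization, Lemma \ref{down} yields a K3 surface in $Y$ on which $|A|$ is free. A general $B\in|A|$ is a smooth irreducible curve of genus $2$ and degree $n+1$. By Riemann--Roch, $h^0(\cO_B(1))=n$, so $B$ lies in two distinct hyperplanes. As $\Pic(Y)=\bZ H$, these cut $Y$ in a curve of degree $n$, which cannot contain $B$.
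\end{proof}

\begin{rem}\label{rem41}
In case 41 the class $H-A$ has square $0$ and degree $3$. The K3 surface used in \cite[\S4]{ACM17} therefore contains plane cubics and is not an intersection of quadrics.
\end{rem}

\section{Blow-ups of $V_5$}

The construction of this section serves for $V_5$ and for index one at once. To each of six types of threefold $Y$ we attach a listed case that ends at $Y$, called its \emph{bridge}. The data of the bridge carry the subscript $0$, and $\ell$ is the degree of the curve that it blows up on $Y$.
$$
\begin{array}{c|cccccc}
Y & V_5 & X_{12} & X_{14} & X_{16} & X_{18} & X_{22}\\ \hline
\text{bridge} & 105 & 74 & 63 & 70 & 97 & 86\\
Y_0 & Q & \bP^3 & V_3 & Q & Q & Q\\
(d_0,g_0) & (7,1) & (9,7) & (5,1) & (9,3) & (8,2) & (8,1)\\
\ell & 7 & 3 & 5 & 5 & 4 & 8\\
\Delta_0 & 49 & 33 & 25 & 57 & 52 & 64
\end{array}
$$
In each column $g_0\ge1$, $\Delta_0>2h_0$, $\Delta_0>h$ and $\Delta_0\ne2h$.

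\begin{pro}\label{carry}
Every listed case starting from one of these six types of threefold has a model.
\end{pro}

\begin{proof}
\emph{Step 1: a lattice of rank three.} In the lattice $\Lambda_0$ of the bridge put $H=k_0A_0-H_0$, as in \eqref{Hplus}, and $L=rH-A_0$. Then $H,L$ is a basis of $\Lambda_0$ with $H^2=h$ and $H\cdot L=\ell$. Let $m$ be an integer nearest to $d\ell/h$. Extend the form to $M=\Lambda_0\oplus\bZ C$ by
$$C\cdot H=d,\qquad C\cdot L=m,\qquad C^2=2g-2 .$$
Both $\Lambda_0$ and $\Lambda=\bZ H\oplus\bZ C$ are primitive in $M$. Let $w$ be the component of $C$ orthogonal to $\Lambda_0$. The components of $C$ and $L$ orthogonal to $H$ have squares $-\Delta/h$ and $-\Delta_0/h$ and product $m-d\ell/h$. Therefore
$$\varepsilon:=-w^2=\frac{\Delta}{h}-\frac{h}{\Delta_0}\Big(m-\frac{d\ell}{h}\Big)^2>\frac{\Delta}{h}-\frac14 .$$
Apart from cases 11 and 18, the cases under consideration have $\Delta/h\ge12/5$, so $\varepsilon>2$. In case 11 we have $m=1$ and $\varepsilon=68/33>2$. In case 18 we take $m=2$ and get $\varepsilon=110/57$. Thus $\varepsilon>3/2$ always, and $M$ is even of signature $(1,2)$.

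\emph{Step 2: the new roots.} Let $I$ be the segment from $H$ to $C_0$ in $\Lambda_0\otimes\mathbb{R}$, with $C_0$ removed. Since $C_0^2\ge0$, it lies in the open positive cone. It meets the rays through $A_0$ and $H_0$, because $k_0A_0=H+H_0$ and $r_0H_0=A_0+C_0$. We claim that \emph{no root $\delta\in M\setminus\Lambda_0$ is orthogonal to a point of $I$.}

Suppose otherwise. Write $\delta=xH+yL+zC$ with $z\ne0$, and let $\bar\delta=\delta-zw$ be its projection to $\Lambda_0\otimes\mathbb{R}$. By the Hodge index theorem,
$$0\ge\bar\delta^{\,2}=z^2\varepsilon-2 .$$
This is absurd if $\varepsilon>2$.

In case 18 it forces $z=\pm1$ and $\bar\delta^{\,2}=-4/57$. Put $a=\delta\cdot H$, $b=\delta\cdot L$ and $s=2a+5b=57x+26z$. As $H^2=16$, $H\cdot L=5$ and $L^2=-2$, we have $\bar\delta^{\,2}=(s^2-57b^2)/114$, so $57b^2=s^2+8$. Here $C_0=11H-14L$. Hence $a=\lambda b$ with $0\le\lambda<14/11$, and $11|s|<83|b|$. Since $57\cdot11^2=83^2+8$, it follows that $|s|<83$. Then $|s|=26$ or $31$, and $b^2=12$ or $17$. This contradiction proves the claim.

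\emph{Step 3: a good model of the bridge.} By (K1) there is a K3 surface $S$ with $\Pic(S)=M$ on which $H_0$ is nef. Every $(-2)$-curve $\delta$ satisfies
$$\delta\cdot H_0>0,\qquad\delta\cdot A_0>0,\qquad\delta\cdot C_0\ge0 .$$
For $\delta\notin\Lambda_0$ this holds by Step 2, since $\delta$ has constant sign on $I$. For $\delta\in\Lambda_0$ it follows from $\Delta_0>2h_0$, \eqref{disc} and Lemma \ref{roots}. So $H_0$ and $A_0$ are ample and $C_0$ is nef.

Let $F\in M$ be non-zero and isotropic, and let $B\in\Lambda_0$ have positive square. If $F\in\Lambda_0$, then $(F\cdot B)^2\ge\Delta_0>2h_0$. If not, the projection of $F$ to $\Lambda_0\otimes\mathbb{R}$ has square at least $\varepsilon$, and the Hodge index theorem gives $(F\cdot B)^2\ge\varepsilon B^2>3B^2/2$. By Lemma \ref{ci} and (K2), $S$ lies in a smooth $Y_0$ and gives a good model of the bridge.

\emph{Step 4: crossing the bridge.} By Propositions \ref{small} and \ref{other}, $S$ is an anti-canonical divisor on a threefold $X_0^+$ which has a contraction of type E1 to a smooth $Y$ of the required type. The hyperplane class of $Y$ restricts to $H$ on $S$. A contracted curve lying on $S$ would be a root orthogonal to $H$. There is no such root outside $\Lambda_0$, by Step 2. There is none in $\Lambda_0$, by \eqref{disc}, because $\Delta_0$ does not divide $2h$. By Lemma \ref{down}, $S$ embeds in $Y$ as an anti-canonical divisor. Together with $\Lambda\subset M$, this is a model.
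\end{proof}

\begin{thm}\label{thmV5}
Cases 31, 35, 38, 40, 42, 65, 68, 81, 83, 94, 96, 101 are realizable. Cases 43 and 69 are not, although in case 69 the weak Fano threefold with small anti-canonical map exists.
\end{thm}

\begin{proof}
The existence statements follow from Proposition \ref{carry} and Propositions \ref{deform}--\ref{other}. Case 43 was excluded in the proof of Theorem \ref{thmV4}.

Suppose that case 69 is realized. Both sides blow up a curve with $(d,g)=(12,7)$ on $V_5$. So $v=4$, $t=t^+=8$ and, as in \eqref{Hplus}, $H^+=4A-H$. Put $D_j=jA-H\in\Pic(X)$. Then
$$h^0(X,D_4)=h^0(X^+,H^+)=h^0(\cO_{V_5}(1))=7 .$$
A general $S\in|{-}K_X|$ is a K3 surface that misses the flopping curves. Consider
$$0\to\cO_X(D_{j-1})\to\cO_X(D_j)\to\cO_S(D_j)\to0 .$$
We have $\chi(X,D_0)=\chi(\cO_{V_5}(-1))=0$ and $\chi(S,D_j)=2j^2-8j+7$. Hence $\chi(X,D_4)=1-1+1+7=8$.

For $j\ge5$ the class $D_j=H^++(j-4)A$ is nef and big on $S$, so $H^1(S,D_j)=0$. Thus $H^2(X,D_4)$ injects into $H^2(X,D_j)$ for all $j\ge5$. The latter group is zero for large $j$, by the Leray spectral sequence and Serre vanishing on $X'$, since the fibres of $\psi$ have dimension at most one. Therefore $h^0(X,D_4)\ge\chi(X,D_4)=8$, a contradiction.
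\end{proof}

\begin{rem}\label{rem69}
For case 69, the argument in \cite[\S5]{ACM17} constructs $X$ but does not determine $\phi^+$. The same blow-up occurs as No.~1 in the E1-E2 table of \cite{CM13}, where the other side is the blow-up of a point on $X_{12}\subset\bP^8$. For that link, $4A-H$ is the class of the hyperplanes through the point, which accounts for the eight sections.
\end{rem}

\section{Blow-ups of Fano threefolds of index one}

\begin{thm}\label{thmX}
Cases 3--8, 11--15, 18--20, 23, 55--57, 79, 93, 100, 104 are realizable. Cases 16, 17, 21, 22, 24--26, 58, 60 are not.
\end{thm}

\begin{proof}
Proposition \ref{carry} gives models of all cases in the first list except case 3, where $Y=X_{10}$ and $(d,g)=(3,0)$. For this case take a model $(V_5,S)$ of case 42, where $(d,g)=(13,8)$. The class $C-H$ has degree $3$ and square $-2$, and together with $H$ it spans the same primitive sublattice. The double cover of $V_5$ branched along $S$ is a smooth $X_{10}$, see \cite{Gu82}. Its ramification divisor is an anti-canonical copy of $S$, so we have a model of case 3. Propositions \ref{deform}--\ref{other} now give the first assertion.

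The obstruction in the remaining cases is Mukai's Brill--Noether condition \cite{Mu02}, as in \cite{ACM17}. We derive the inequality that is needed. Given a realization, Lemma \ref{down} provides a smooth $S\in|H|$ containing $C$, and $H=A+C$ on $S$. Here $h\ge12$, so $H$ is very ample on $Y$, see \cite{IP99}.

By the Noether--Lefschetz theorem \cite{Moi67}, a very general $S'\in|H|$ has $\Pic(S')=\bZ H$. The curve $\Gamma=S\cap S'$ is smooth of genus $h/2+1$, with canonical class $H|_\Gamma$. As it generates the Picard group of the K3 surface $S'$, Lazarsfeld's theorem \cite{Laz86} gives
$$h^0(N)\,h^0(K_\Gamma-N)\le h/2+1$$
for every line bundle $N$ on $\Gamma$.

Take $N=C|_\Gamma$. Neither $C-H=-A$ nor $A-H=-C$ is effective on $S$, so the sections of $C$ and of $A$ restrict injectively to $\Gamma$. By Riemann--Roch, $h^0(S,C)\ge g+1$ and $h^0(S,A)\ge v/2+2$. Hence
$$(g+1)(v+4)\le h+2 .$$
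This fails in each of the nine cases:
$$
\begin{array}{c|ccccccccc}
\text{No.}&16&17&21&22&24&25&26&58&60\\ \hline
h&12&14&16&18&18&22&22&12&18\\
g&2&2&3&3&4&4&5&1&2\\
v&2&2&2&2&2&2&2&4&4
\end{array}
$$
None of them is therefore realizable.
\end{proof}

\section{Appendix}

The tables contain the listed cases, numbered as in \cite{CM13}. The links in Table \ref{T1} are symmetric: $Y^+$ has the type of $Y$ and $(d^+,g^+)=(d,g)$. In Table \ref{T2}, $t^+$ is the solution of \eqref{tplus} and $h^+=((t^+)^2-\Delta)/v$.

\begin{table}[ht]
\caption{Cases with $v=2$, written as No.: $(d,g)$, $\Delta$}\label{T1}
\centering\small
\begin{tabular}{|c|c|llll|}
\hline
$Y$ & $h$ & & & & \\ \hline\hline
$Q$ & 6 & 44: (9,2), 69 & 45: (10,5), 52 & 46: (11,8), 37 & 48: (13,14), 13\\ \hline
$V_4$ & 8 & 30: (7,0), 65 & 34: (8,2), 48 & 37: (9,4), 33 & \\ \hline
$V_5$ & 10 & 31: (9,0), 101 & 35: (10,2), 80 & 38: (11,4), 61 & 40: (12,6), 44\\
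 & & 42: (13,8), 29 & & & \\ \hline
$X_{10}$ & 10 & 3: (3,0), 29 & & & \\ \hline
$X_{12}$ & 12 & 4: (4,0), 40 & 11: (5,1), 25 & & \\ \hline
$X_{14}$ & 14 & 5: (5,0), 53 & 12: (6,1), 36 & & \\ \hline
$X_{16}$ & 16 & 6: (6,0), 68 & 13: (7,1), 49 & 18: (8,2), 32 & \\ \hline
$X_{18}$ & 18 & 7: (7,0), 85 & 14: (8,1), 64 & 19: (9,2), 45 & \\ \hline
$X_{22}$ & 22 & 8: (9,0), 125 & 15: (10,1), 100 & 20: (11,2), 77 & 23: (12,3), 56\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Cases with $v\ge4$}\label{T2}
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c||c|c|c|c|}
\hline
No. & $Y$ & $h$ & $(d,g)$ & $v$ & $t$ & $\Delta$ & $t^+$ & $h^+$ & $Y^+$ & $(d^+,g^+)$\\ \hline\hline
74 & $\bP^3$ & 4 & (9,7) & 4 & 7 & 33 & 9 & 12 & $X_{12}$ & (3,0)\\
63 & $V_3$ & 6 & (5,1) & 4 & 7 & 25 & 9 & 14 & $X_{14}$ & (5,1)\\ \hline
70 & $Q$ & 6 & (9,3) & 4 & 9 & 57 & 11 & 16 & $X_{16}$ & (5,0)\\
71 & $Q$ & 6 & (8,0) & 4 & 10 & 76 & 10 & 6 & $Q$ & (8,0)\\
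86 & $Q$ & 6 & (8,1) & 6 & 10 & 64 & 14 & 22 & $X_{22}$ & (8,1)\\
88 & $Q$ & 6 & (9,4) & 6 & 9 & 45 & 9 & 6 & $Q$ & (9,4)\\
97 & $Q$ & 6 & (8,2) & 8 & 10 & 52 & 14 & 18 & $X_{18}$ & (4,0)\\
105 & $Q$ & 6 & (7,1) & 12 & 11 & 49 & 13 & 10 & $V_5$ & (7,1)\\ \hline
64 & $V_4$ & 8 & (7,1) & 4 & 9 & 49 & 11 & 18 & $X_{18}$ & (7,1)\\
84 & $V_4$ & 8 & (7,2) & 6 & 9 & 33 & 9 & 8 & $V_4$ & (7,2)\\ \hline
65 & $V_5$ & 10 & (9,1) & 4 & 11 & 81 & 13 & 22 & $X_{22}$ & (9,1)\\
68 & $V_5$ & 10 & (10,3) & 4 & 10 & 60 & 10 & 10 & $V_5$ & (10,3)\\
69 & $V_5$ & 10 & (12,7) & 4 & 8 & 24 & \multicolumn{4}{c|}{see Theorem \ref{thmV5}}\\
81 & $V_5$ & 10 & (9,2) & 6 & 11 & 61 & 13 & 18 & $X_{18}$ & (5,0)\\
83 & $V_5$ & 10 & (8,0) & 6 & 12 & 84 & 12 & 10 & $V_5$ & (8,0)\\
94 & $V_5$ & 10 & (9,3) & 8 & 11 & 41 & 13 & 16 & $X_{16}$ & (3,0)\\
96 & $V_5$ & 10 & (8,1) & 8 & 12 & 64 & 12 & 10 & $V_5$ & (8,1)\\
101 & $V_5$ & 10 & (7,0) & 10 & 13 & 69 & 17 & 22 & $X_{22}$ & (5,0)\\ \hline
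55 & $X_{14}$ & 14 & (4,0) & 4 & 10 & 44 & 10 & 14 & $X_{14}$ & (4,0)\\
56 & $X_{18}$ & 18 & (6,0) & 4 & 12 & 72 & 12 & 18 & $X_{18}$ & (6,0)\\
100 & $X_{18}$ & 18 & (3,0) & 10 & 15 & 45 & 15 & 18 & $X_{18}$ & (3,0)\\
57 & $X_{22}$ & 22 & (8,0) & 4 & 14 & 108 & 14 & 22 & $X_{22}$ & (8,0)\\
79 & $X_{22}$ & 22 & (7,0) & 6 & 15 & 93 & 15 & 22 & $X_{22}$ & (7,0)\\
93 & $X_{22}$ & 22 & (6,0) & 8 & 16 & 80 & 16 & 22 & $X_{22}$ & (6,0)\\
104 & $X_{22}$ & 22 & (4,0) & 12 & 18 & 60 & 18 & 22 & $X_{22}$ & (4,0)\\ \hline
\end{tabular}
\end{table}

\clearpage
\end{document}
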